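\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A curve-counting proof of the closure relation for Iwahori orbits in the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_\lambda$ be the Iwahori orbit attached to a coweight $\lambda$ in the affine Grassmannian of a complex reductive group. A theorem of Besson and Hong says that the orbits in $\overline{\X}_\lambda$ are those reached from $\lambda$ by certain moves along coroot strings. We give a short proof, which compares the number of torus-stable curves through a fixed point with the dimension of its orbit. It uses no Kac-Moody groups, no Coxeter combinatorics, and no earlier description of orbit closures.
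\end{abstract}
\maketitle

\section{Introduction}
By a classical theorem of Chevalley, the inclusions among Schubert varieties in a flag variety are given by the Bruhat order on the Weyl group. The same holds for Kac-Moody groups (cf.\,\cite[\S7.1]{Ku}). The usual proof combines the multiplication rule for double cosets in a Tits system, the properness of Bott-Samelson varieties, and the subword property of the Bruhat order, which rests on the strong exchange condition.

Now let $\Gr$ be the affine Grassmannian of a group $G$. Its Iwahori orbits $\X_\lambda$ are labelled by coweights, and we write $\Psi(\lambda)$ for the set of $\mu$ with $\X_\mu\subset\overline{\X}_\lambda$. For $G$ simple of adjoint type, Besson and Hong proved that $\Psi(\lambda)$ is generated from $\lambda$ by explicit moves along coroot strings \cite[Theorem 2.5]{BH}. They identify each component of $\Gr$ with a Kac-Moody partial flag variety, apply the theorem above and the chain property of parabolic quotients, and translate the result back into coweights. The translation can be shortened by using the Bruhat order on the lattice that is familiar from nonsymmetric Macdonald polynomials (cf.\,\cite[\S1]{Io}, \cite[\S2.1]{HHL}). Either way, the essential step, that the moves miss no orbit, is supplied by the Kac-Moody form of Chevalley's theorem.

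In this paper we prove the theorem of Besson and Hong directly, for every connected reductive group (Theorem \ref{main}). In Lemma \ref{lem_line} we attach a curve to each move. In Lemma \ref{lem_curves} we show that exactly $\dim\X_\mu$ moves start at $\mu$, and that every curve stable under the maximal torus and loop rotation comes from a move. By Lemma \ref{lem_count}, at least $\dim\X_\lambda$ stable curves of $\overline{\X}_\lambda$ pass through each of its fixed points. If $\mu\in\Psi(\lambda)$ and $\mu\neq\lambda$, then $\dim\X_\mu<\dim\X_\lambda$, so one of the curves through $\mu$ belongs to a move that \emph{ends} at $\mu$. The theorem follows by induction. In Section \ref{sect_R} we recover its reformulation in terms of $R$-operators.

The three lemmas are known, and we prove each of them in full. The first is the usual ${\rm SL}_2$ computation, which also underlies \cite[Lemma 2.2]{BH}. The second describes the moment graph of $\Gr$ (cf.\,\cite[\S2.3]{Pa}). The third, with its proof by hyperplane sections, is due to Carrell and Peterson \cite{Ca}. They took the Bruhat order as known and used this same count to prove Deodhar's inequality; see also \cite[\S2]{CK}. Our contribution is the observation that the count needs no knowledge of the closure order, and so can be used to determine it. Invariant curves have also been used to identify a closure order on bow varieties, by Botta, Foster and Rim\'anyi \cite{BFR}.

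\section{The closure relation of Iwahori orbits via torus-stable curves}

\subsection{Notations}
Let $G$ be a connected reductive group over $\C$, with a maximal torus and a Borel subgroup $T\subset B$. Write $\Phi\supset\Phi^+$ for the roots and the positive roots, and $\fg=\fh\oplus\bigoplus_\alpha\fg_\alpha$ for the Lie algebra of $G$. A coweight is an element of $X_*(T)$; for $G$ adjoint, this is the lattice $\check P$ of \cite{BH}. Each root $\alpha$ gives a homomorphism ${\rm SL}_2\to G$. It sends the upper and lower unipotent matrices with entry $c$ to $x_\alpha(c)$ and $x_{-\alpha}(c)$, and restricts to the coroot $\check\alpha$ on the diagonal.

Put $\sO=\C[[t]]$, $\sK=\C((t))$ and $\Gr=G(\sK)/G(\sO)$. The Iwahori subgroup $\I\subset G(\sO)$ is the preimage of $B$ under $t\mapsto0$. For a coweight $\lambda$, put
\[
L_\lambda=t^\lambda G(\sO),\qquad \X_\lambda=\I\cdot L_\lambda,\qquad
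\Psi(\lambda)=\{\mu\in X_*(T)\mid L_\mu\in\overline{\X}_\lambda\}.
\]
The torus $\hat T=T\times\C^\times$ acts on $\Gr$, with $z\in\C^\times$ acting by the loop rotation $t\mapsto zt$. It fixes each $L_\lambda$ and preserves each $\X_\lambda$.

We use two foundational facts about $\Gr$.
\begin{enumerate}
\item[(a)] $\Gr$ is the disjoint union of the $\X_\lambda$ (cf.\,\cite{IM,BT}).
\item[(b)] $\Gr$ is an increasing union of projective varieties stable under $G(\sO)$ and $\hat T$. Each contains finitely many $L_\lambda$ and embeds $\hat T$-equivariantly in the projective space of a finite-dimensional $\hat T$-module, and $G(\sO)$ acts on it through some $G(\sO/t^r)$.
\end{enumerate}
Fact (b) is the construction of $\Gr$ by lattices in a faithful representation \cite[\S\S1.1--1.2]{Zhu}, followed by the Pl\"ucker embedding. Thus $\X_\lambda$ is an orbit of a connected algebraic group. In particular it is smooth, irreducible and locally closed, and its boundary is a finite union of orbits of smaller dimension.

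\subsection{The algorithm}
Let $\delta$ be the projection $\hat T\to\C^\times$. For $\alpha\in\Phi$ and $n\in\Z$, the character $a=\alpha+n\delta$ of $\hat T$ is called \emph{positive} if $n>0$, or if $n=0$ and $\alpha\in\Phi^+$. In that case $x_a(c):=x_\alpha(ct^n)$ lies in $\I$ for all $c\in\C$. For a coweight $\nu$, set
\[
A(\nu)=\{\,\alpha+n\delta \text{ positive}\mid n<\langle\nu,\alpha\rangle\,\}.
\]
For $a=\alpha+n\delta\in A(\nu)$, set
\[
\nu^a=\nu-k\check\alpha,\qquad\text{where } k=\langle\nu,\alpha\rangle-n\geq1 .
\]
We call the passage from $\nu$ to $\nu^a$ a \emph{move}.

\begin{lemma}\label{lem_line}
For $a\in A(\nu)$, the closure $C_{\nu,a}$ of $x_a(\C)L_\nu\subset\X_\nu$ is $x_a(\C)L_\nu\cup\{L_{\nu^a}\}$. In particular $\X_{\nu^a}\subset\overline{\X}_\nu$ and $\dim\X_{\nu^a}<\dim\X_\nu$.
\end{lemma}
\begin{proof}
Let $\alpha,n,k$ be as above. For $c\neq0$ we have
\[
\begin{bmatrix}t^k&0\\0&t^{-k}\end{bmatrix}
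\begin{bmatrix}1&0\\-c^{-1}t^k&1\end{bmatrix}
\begin{bmatrix}1&ct^{-k}\\0&1\end{bmatrix}
=\begin{bmatrix}t^k&c\\-c^{-1}&0\end{bmatrix}\in{\rm SL}_2(\sO),
\]
so $x_\alpha(ct^{-k})L_0=x_{-\alpha}(c^{-1}t^k)L_{-k\check\alpha}$. Translating by $t^\nu$ gives
\[
x_a(c)L_\nu=x_{-\alpha}(c^{-1}t^{-n})L_{\nu^a}.
\]
Hence $c\mapsto x_a(c)L_\nu$ extends to a morphism $\mathbb P^1\to\Gr$ sending $\infty$ to $L_{\nu^a}$. Its image is closed, so it is $C_{\nu,a}$. Since $\nu^a\neq\nu$, the orbit $\X_{\nu^a}$ lies in the boundary of $\X_\nu$.
\end{proof}

Let $\beta\in\Phi^+$. The moves with $\alpha=\beta$ have $n\geq0$, and those with $\alpha=-\beta$ have $n\geq1$. Their targets, together with $\nu$ itself, therefore form the set
\[
S(\nu,\beta)=
\begin{cases}
\{\nu-k\check\beta\mid 0\leq k\leq\langle\nu,\beta\rangle\}, &\text{if }\langle\nu,\beta\rangle\geq0,\\
\{\nu+k\check\beta\mid 0\leq k<-\langle\nu,\beta\rangle\}, &\text{if }\langle\nu,\beta\rangle<0.
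\end{cases}
\]
These are the sets used in \cite{BH}, so the following agrees with \cite[Definition 2.3]{BH}.

\begin{definition}
Let $\Psi_i(\lambda)$ be the set of coweights reached from $\lambda$ by at most $i$ moves, and let $\Psi_\infty(\lambda)=\bigcup_{i\geq0}\Psi_i(\lambda)$.
\end{definition}

\begin{theorem}\label{main}
The sets $\Psi(\lambda)$ and $\Psi_\infty(\lambda)$ coincide for every coweight $\lambda$. More precisely, each $\mu\in\Psi(\lambda)$ lies in $\Psi_d(\lambda)$, where $d=\dim\X_\lambda-\dim\X_\mu$.
\end{theorem}

The proof, in Section \ref{sect_proof}, needs two more lemmas.

\subsection{Torus-stable curves}
By a \emph{$\hat T$-curve} we mean a closed irreducible $\hat T$-stable subvariety of dimension one. Since $\hat T$ is connected, it preserves each irreducible component of a closed $\hat T$-stable set.

\begin{lemma}\label{lem_curves}
Let $\lambda$ be a coweight.
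\begin{enumerate}
\item For every coweight $\nu$, we have $\dim\X_\nu=|A(\nu)|$.
\item Every $\hat T$-curve in $\overline{\X}_\lambda$ equals $C_{\nu,a}$ for some $\nu\in\Psi(\lambda)$ and $a\in A(\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The tangent space of $\X_\nu$ at $L_\nu$ is the quotient of ${\rm Lie}\,\I$ by its intersection with
\[
{\rm Ad}(t^\nu)(\fg\otimes\sO)=(\fh\otimes\sO)\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha\otimes t^{\langle\nu,\alpha\rangle}\sO .
\]
This quotient is the direct sum of the lines $\fg_\alpha\otimes t^n$ with $\alpha+n\delta\in A(\nu)$.

(2) Let $C\subset\overline{\X}_\lambda$ be a $\hat T$-curve. One of the finitely many orbits $\X_\nu\subset\overline{\X}_\lambda$ meets $C$ in a dense open subset.

We first check that $L_\nu\in C$. We have $\X_\nu=U\cdot L_\nu$, where $U\subset G(\sO/t^r)$ is the preimage of the unipotent radical of $B$, and $r$ is large. Let $2\check\rho$ be the sum of the positive coroots. For $m\gg0$, the cocharacter $\gamma(z)=(z^{2\check\rho},z^m)$ of $\hat T$ has only positive weights on ${\rm Lie}\,U$. As $U=\exp({\rm Lie}\,U)$, it follows that $\lim_{z\to0}\gamma(z)x=L_\nu$ for all $x\in\X_\nu$. Taking $x\in C\cap\X_\nu$ gives $L_\nu\in C$.

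Now order $A(\nu)$ in any way, and consider
\[
\varphi:\C^{A(\nu)}\to\X_\nu,\qquad (c_a)\mapsto\Big(\prod_a x_a(c_a)\Big)L_\nu .
\]
This map is equivariant when $\hat T$ scales $c_a$ by the character $a$. By the computation in (1), it is a local analytic isomorphism at $0$. So $\varphi^{-1}(C)$ has dimension one at $0$, and hence contains a $\hat T$-curve $D$.

No two elements of $A(\nu)$ are proportional. Indeed, the only roots proportional to $\alpha$ are $\pm\alpha$, and $a$ and $-a$ cannot both be positive. Thus a vector with two nonzero coordinates has a $\hat T$-orbit of dimension at least two. So $D$ is a coordinate axis, say that of $a$. Then $C$ contains the curve $C_{\nu,a}=\overline{\varphi(D)}$, and the two are equal.
\end{proof}

\begin{lemma}[Carrell-Peterson]\label{lem_count}
Let $E$ be a finite-dimensional $\hat T$-module, let $Z\subset\mathbb P(E)$ be closed, irreducible and $\hat T$-stable, and let $p\in Z$ be a fixed point. Then $Z$ contains at least $\dim Z$ distinct $\hat T$-curves through $p$.
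\end{lemma}
\begin{proof}
We use induction on $e=\dim Z$, the case $e\leq1$ being trivial. Choose a basis of weight vectors in which $p=[1:0:\cdots:0]$. The coordinate hyperplanes through $p$ are $\hat T$-stable, and their intersection is $\{p\}$. If one of them, $H$, does not contain $Z$, then an irreducible component of $Z\cap H$ through $p$ is $\hat T$-stable of dimension $e-1$. By induction, $Z\cap H$ then contains $e-1$ distinct $\hat T$-curves through $p$.

Let $e\geq2$. Applying this to any such $H$, we find one $\hat T$-curve $C\subset Z$ through $p$. Applying it again with $H\not\supset C$, we find $e-1$ others.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sect_proof}
\begin{proof}
Lemma \ref{lem_line} gives $\Psi_\infty(\lambda)\subset\Psi(\lambda)$. Conversely, let $\mu\in\Psi(\lambda)$. We show that $\mu\in\Psi_d(\lambda)$ by induction on $d=\dim\X_\lambda-\dim\X_\mu$. If $d=0$, then $\mu=\lambda$.

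Suppose that $d>0$. By Lemma \ref{lem_count}, the variety $\overline{\X}_\lambda$ contains at least $\dim\X_\lambda$ distinct $\hat T$-curves through $L_\mu$. By Lemma \ref{lem_curves}, each is of the form $C_{\nu,a}$ with $\nu\in\Psi(\lambda)$, and at most
\[
|A(\mu)|=\dim\X_\mu<\dim\X_\lambda
\]
of them have $\nu=\mu$. Hence $L_\mu\in C_{\nu,a}$ for some $\nu\in\Psi(\lambda)$ with $\nu\neq\mu$. Since $L_\mu\notin\X_\nu$, Lemma \ref{lem_line} shows that $\mu=\nu^a$ and $\dim\X_\nu>\dim\X_\mu$. By induction $\nu\in\Psi_{d-1}(\lambda)$, and so $\mu\in\Psi_d(\lambda)$.
\end{proof}

\begin{example}
The lower bound on the number of curves need not be attained. Let $G$ be of type $A_2$ and let $\lambda$ be the highest coroot. Then $\dim\X_\lambda=4$, and $\Psi(\lambda)$ consists of $0$ and the six coroots. No move starts at $0$, and each coroot has a move to $0$. So six $\hat T$-curves of $\overline{\X}_\lambda$ pass through $L_0$.
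\end{example}

\begin{remark}
Loop rotation does not appear in the theorem, but the proof needs it. The characters $\alpha+n\delta$, for a fixed $\alpha$, all agree on $T$, so $T$-stable curves can come in infinite families.
\end{remark}

\section{The set $\Psi(\lambda)$ in terms of $R$-operators}\label{sect_R}
For $\beta\in\Phi^+$, Besson and Hong set $R_\beta(\nu)=s_\beta(\nu)$ if $\langle\nu,\beta\rangle\geq0$, and $R_\beta(\nu)=s_\beta(\nu)-\check\beta$ otherwise, where $s_\beta(\nu)=\nu-\langle\nu,\beta\rangle\check\beta$. Their second description of $\Psi(\lambda)$ \cite[Theorem 4.3]{BH} follows from the first. We include a condensed form of their deduction.

\begin{corollary}
$\Psi(\lambda)$ is the smallest set of coweights that contains $\lambda$ and is stable under all $R_\beta$.
\end{corollary}
\begin{proof}
Fix $\nu$ and $\beta$. On the line $\nu+\Z\check\beta$, the pairing with $\beta$ takes each integer value of one parity exactly once. So $h(\mu)=|\langle\mu,\beta\rangle+\frac12|-\frac12$ is a bijection from this line to $\Z_{\geq0}$. By the definitions, $S(\nu,\beta)$ is the part of the line where $h\leq h(\nu)$, and $h(R_\beta(\mu))=\max\{h(\mu)-1,0\}$. Hence $S(\nu,\beta)=\{R_\beta^j(\nu)\mid j\geq0\}$, and Theorem \ref{main} applies.
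\end{proof}

\end{document}
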